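# Accessible graphs are strongly unmixed: a short proof of the reduction to blocks with whiskers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Saha and Sengupta says that a graph is accessible (respectively, strongly unmixed) if and only if it is unmixed and all its blocks with whiskers are accessible (respectively, strongly unmixed). We give a self-contained proof by counting components. The accessible case follows from one additive formula. The strongly unmixed case follows because the two properties coincide. This also proves the conjecture of Bolognini, Macchia and Strazzanti that a binomial edge ideal is Cohen–Macaulay exactly when its graph is accessible.

## 1. Introduction

Graphs are finite and simple, and $c(G)$ is the number of components of $G$. A vertex $s\in S\subseteq V(G)$ *sees* a component of $G-S$ if it has a neighbour in it. The set $S$ is a *cut set* if each of its vertices sees at least two components. The graph $G_v$ is obtained by joining all pairs of neighbours of $v$. We call $G$

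- *unmixed* if $c(G-S)=|S|+c(G)$ for every cut set $S$, which is equivalent to unmixedness of the binomial edge ideal $J_G$ [4];
- *accessible* if it is unmixed and every nonempty cut set $S$ contains a vertex $s$ such that $S-s$ is a cut set;
- *strongly unmixed* if its components are complete, or if it is unmixed and has a cut vertex $v$ such that $G-v$, $G_v$ and $G_v-v$ are strongly unmixed.

The last two notions come from [1]. For a block $B$ of $G$, the *block with whiskers* $\overline B$ is obtained from $B$ by attaching a leaf at each cut vertex of $G$ lying in $B$.

**Theorem A** (Saha–Sengupta [6, Theorem 1.2]). *A graph $G$ is accessible (respectively, strongly unmixed) if and only if $G$ is unmixed and $\overline B$ is accessible (respectively, strongly unmixed) for every block $B$.*

### Previous work

The only proof of Theorem A that I know is the one in [6]. It occupies eleven statements, including a four-family description of cut sets and five inductions through the definition of strong unmixedness. It also imports structural results from [1] and [5]. One of its steps fails as written, as explained in the closing remark. That accessibility passes from $G$ to $\overline B$ is also [5, Proposition 3].

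Bolognini, Macchia and Strazzanti proved [1, Theorems 5.11 and 3.5]
$$G\text{ strongly unmixed}\ \Longrightarrow\ J_G\text{ Cohen–Macaulay}\ \Longrightarrow\ G\text{ accessible},\tag{$*$}$$
and conjectured the converse of the second implication. The three conditions were known to be equivalent for chordal, bipartite and traceable graphs [1], for further families [5, 6], and for graphs with at most 15 vertices [2]. Accessibility is equivalent to Serre's condition $(S_2)$ [3]. The Cohen–Macaulay analogue of Theorem A was proved in [7], with one direction conditional on an unproved hypothesis.

### What is new

We prove the accessible case of Theorem A directly in Section 2. The other case then follows from this new result.

**Theorem B.** *A graph is strongly unmixed if and only if it is accessible.*

This removes the need to carry the recursive definition through gluing operations. The proofs of Theorems A and B use no earlier results on binomial edge ideals. Combining them with $(*)$ settles [1, Conjecture 1.1] and [6, Question 5.11].

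**Corollary C.** *Over any field, $J_G$ is Cohen–Macaulay if and only if $G$ is accessible. This holds if and only if $J_G$ is unmixed and every $J_{\overline B}$ is Cohen–Macaulay.*

## 2. The accessible case

Put $\delta_G(S)=|S|+c(G)-c(G-S)$. If $s\in S$ sees $j$ components, then
$$\delta_G(S-s)=\delta_G(S)+j-2.\tag{1}$$

Part (a) of the next lemma is [2, Lemma 3.1]. Part (c) is the strong accessibility theorem of [3], for which (b) gives a short proof.

**Lemma 1.** *Let $G$ be unmixed.*

(a) *We have $\delta_G(S)\ge0$ for all $S$, with equality exactly for cut sets.*

(b) *If cut sets $S,S'$ lie in a common cut set $T$, then $S\cup S'$ is a cut set.*

(c) *If $G$ is accessible, any cut sets $S\subseteq T$ are joined by a chain of cut sets that grows by one vertex at a time.*

*Proof.* (a) Repeatedly remove from $S$ a vertex that sees at most one component. By (1), each step lowers $\delta_G$. The process ends at a cut set, where $\delta_G=0$.

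(b) For a component $K$ of $G-S$, put $e_K=\delta_G(S\cup(T\cap K))\geq 0$. These numbers sum to $\delta_G(T)=0$, so they all vanish. Hence $\delta_G(T\setminus K)=\sum_{K'\ne K}e_{K'}=0$, and $T\setminus K$ is a cut set.

A vertex $s\in S$ has a neighbour outside $T$, say in the component $K$. Since $T\setminus K$ is a cut set, $s$ also has a neighbour outside $T\cup K$. These two neighbours lie in different components of $G-S$, and hence of $G-(S\cup S')$. The same argument applies to $s\in S'$.

(c) Accessibility gives such a chain $(T_i)$ from $\emptyset$ to $T$. Take the sets $S\cup T_i$ and omit repetitions. ∎

Let $G$ be unmixed. For a block $B$, let $W_B$ be the set of cut vertices of $G$ in $B$, and let $U_B=V(B)\setminus W_B$. For $T\subseteq V(B)$ we have
$$\delta_{\overline B}(T)=|T\cap U_B|+1-c(B-T).\tag{2}$$

Suppose $G$ has $m$ cut vertices, of which $m_S$ lie in a given set $S$. By unmixedness, each lies in exactly two blocks. Thus $G$ arises from the disjoint union of its blocks by $m$ identifications, each joining two different components. So there are $m+c(G)$ blocks. Similarly, $\sum_B c(B-S)=c(G-S)+m-m_S$. Summing (2) gives
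$$\delta_G(S)=\sum_B\delta_{\overline B}(S\cap B).\tag{3}$$

**Proposition 2.** *Theorem A holds for accessibility.*

*Proof.* We may assume $G$ is unmixed. When only vertices of $B$ are deleted, the connected part of $G$ hanging at $w\in W_B$ behaves like the leaf at $w$. Leaves lie in no cut set. Hence the cut sets of $\overline B$ are the cut sets of $G$ contained in $B$, with the same value of $\delta$. So if $G$ is accessible, every $\overline B$ is accessible.

Conversely, let every $\overline B$ be accessible, and let $S\ne\emptyset$ be a cut set of $G$. All terms in (3) vanish. In particular, by (2), $S$ contains no block. Then (2) and Lemma 1(a) show that every subset of $S\cap W_B$ is a cut set of $\overline B$.

If $S$ consists of cut vertices, (3) now shows that $S-s$ is a cut set for any $s\in S$. Otherwise $S$ meets some $U_B$. Lemma 1(c), applied to $S\cap W_B\subsetneq S\cap B$, gives $s\in S\cap U_B$ with $\delta_{\overline B}((S\cap B)-s)=0$. Since $s$ lies in no other block, (3) gives $\delta_G(S-s)=0$. ∎

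## 3. Inside an accessible block

Fix a block $B$ of an accessible graph, and write $U=U_B$, $W=W_B$ and $\delta=\delta_{\overline B}$. **In this section, all components and neighbourhoods are taken in $B$.** For a vertex set $Y$, let $N(Y)$ be the set of its neighbours outside $Y$, and put $N[Y]=Y\cup N(Y)$.

Call $T\subseteq V(B)$ *tight* if $\delta(T)=0$, that is, if $B-T$ has $|T\cap U|+1$ components. The tight sets are the cut sets of $\overline B$, so Lemma 1 applies to them. Together with (2), this gives three rules.

- **(T1)** A set $T$ is tight if and only if each vertex of $T\cap U$ sees at least two components of $B-T$, and each vertex of $T\cap W$ sees at least one. In that case $T\cap W$ is also tight.
- **(T2)** If $T$ is tight and $s\in T$, then $T-s$ is tight if and only if either $s\in U$ sees exactly two components, or $s\in W$ sees exactly one.
- **(T3)** If $T$ is tight, no component of $B-T$ can be disconnected by deleting vertices of $W$.

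A *top* of a tight set $T$ is a vertex $t\in T\cap U$ such that $T-t$ is tight.

For a nonempty connected set $\Omega$, call the components of $B-N[\Omega]$ its *far components*. Let $\partial\Omega$ be the union of their neighbourhoods. By (T1), any union of neighbourhoods of far components of $\Omega$ is tight.

**Lemma 3.** *Let $\Omega$ be nonempty and connected, and let $F$ range over its far components.*

(a) *Each $N(F)$ has a unique top $t(F)$, and $F\mapsto t(F)$ is a bijection onto $\partial\Omega\cap U$.*

(b) *If a tight set $T$ avoids $\Omega$ and contains $t(F)$, then $t(F)$ sees a component of $B-T$ contained in $F$.*

(c) *Every neighbour of $t(F)$ outside $N[\Omega]\cup F$ is adjacent to all of $N(F)$.*

*Proof.* (a) The tight set $N(F)$ disconnects $B$, so it meets $U$. Lemma 1(c), applied to $N(F)\cap W\subsetneq N(F)$, supplies a top.

Suppose $t$ is a top of both $N(F)$ and $N(F')$, where $F\neq F'$. Put $M=N(F)\cup N(F')$. Then $M-t$ is tight by Lemma 1(b). But $t$ sees $F$, $F'$ and the component containing $\Omega$, contrary to (T2). So distinct far components have disjoint sets of tops. Since $\partial\Omega$ is tight, there are exactly $|\partial\Omega\cap U|$ far components, and (a) follows.

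(b) For each $F$, let $d_F$ count the components of $B-T$ contained in $F$. Let $T_F$ consist of $T\cap F$, together with $t(F)$ if it is adjacent to one of these components. The sets $T_F$ are disjoint subsets of $T$.

Deleting the tight set $N(F)-t(F)$ leaves a component containing $\Omega\cup F\cup\{t(F)\}$. Deleting $T_F$ breaks this component into at least $d_F+1$ pieces. Since $\delta\geq0$, we get $d_F\le|T_F\cap U|$.

Every component of $B-T$ other than the one containing $\Omega$ lies in some $F$. Hence $\sum_F d_F=|T\cap U|$. The sets $T_F$ therefore cover $T\cap U$, which proves (b).

(c) Suppose such a neighbour $y$ is not adjacent to some $s\in N(F)$. The set $\Omega'=\Omega\cup\{s\}\cup F$ is connected, and $y\notin N[\Omega']$. So $t(F)\in\partial\Omega'$. But no component of $B-\partial\Omega'$ lies in $F$, contrary to (b). ∎

Call $z\in W$ *bad* if there is a set $T$ with $N(z)\subseteq T\subseteq V(B)-z$ that satisfies the condition in (T1) even when the component $\{z\}$ is not counted.

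**Lemma 4.** *Let $z$ be bad and $x\in N(z)$. There are a tight set $R\ni x$ and distinct components $E\ni z$ and $C$ of $B-R$, with $N(E)=N(C)=R$, such that $C$ contains two nonadjacent vertices $p,q$, each adjacent to all of $R$.*

*Proof.* Let $T$ witness that $z$ is bad. Let $D\ni x$ be the set of vertices of $T$ that see only components seen by $x$. (This construction also appears in [3].) Putting $D$ back merges these components into one component $\Lambda$ and changes no other component. So $T\setminus D$ is tight by (T1).

By Lemma 1(c), we can put the vertices of $D$ back one at a time, keeping the deleted set tight. By (T2), each step enlarges one component or merges two.

Let $t$ be the first neighbour of $z$ to be put back. Just before that step, it sees $\{z\}$ and at least one other component. Hence $t\in U$, and it sees exactly two. Initially it saw at least three, by the choice of $T$. So at some earlier stage $T^*$, the vertex $t$ sees exactly three components $\{z\},P,Q$, and the next vertex $r\in U$ to be put back sees exactly $P,Q$. The set $P$ lies in $\Lambda$ and contains a component of $B-T$. Thus $x\in N(P)$.

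Apply Lemma 3(a,b) to $\Omega=P$ and $T^*$. Both $r$ and $t$ lie in $\partial P\cap U$. The far component with top $r$ must contain $Q$. The far component $E$ with top $t$ is a different one, so it must contain $z$. Put $R=N(E)$. Then $x\in R$.

Choose neighbours $p\in P$ and $q\in Q$ of $t$. By Lemma 3(c), $q$ is adjacent to all of $R$. Hence $E$ is also a far component of $\{q\}$, and Lemma 3(c) shows that $p$ is adjacent to all of $R$. Finally, $t$ sees only one component of $B-R$ besides $E$. This component $C$ contains $p$ and $q$. ∎

**Proposition 5.** *If $W\neq\emptyset$, some vertex of $W$ is not bad.*

*Proof.* Suppose every vertex of $W$ is bad. Then $B$ is not complete.

**Step 1: a separator with one vertex in $U$.** A *splitting* is a partition $(X,L,A)$ of $V(B)$ such that $X$ and $A$ are nonempty and connected, $N(X)=N(A)=L$, and $|L\cap U|=1$.

Every vertex $x$ with $N[x]\ne V(B)$ has a splitting $(X',L',A')$ in which $x\in X'$ and $A'$ is a far component of $\{x\}$. Indeed, by accessibility, $\partial\{x\}$ contains a tight set with exactly one vertex in $U$. This set leaves two components. Let $A'$ be the one not containing $x$, and take $L'=N(A')$, which is tight.

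Choose a splitting $(X,L,A)$ with $|X|$ minimum. We claim that *every $x\in X$ is adjacent to all of $L$*. Take $(X',L',A')$ as above. The connected set $A\cup(L\setminus N(x))$ lies in one far component of $\{x\}$. If that component is not $A'$, then $A'\subseteq X-x$, and the splitting $(A',L',X')$ contradicts minimality. Hence $A\subseteq A'$, so $X'\subseteq X$. Minimality gives $X'=X$, and therefore $L=L'\subseteq N(x)$.

Write $L\cap U=\{k\}$. Since $B$ has no cut vertex, $L\cap W\ne\emptyset$. Choose $z\in L\cap W$ with the most neighbours in $A$, breaking ties in favour of a neighbour of $k$.

Fix $x\in X$, and take $R,E,C,p,q$ from Lemma 4. Then $p,q\in N(x)\setminus N[z]\subseteq L$. Every vertex of $X$ is adjacent to both $z$ and $p$, so $X\subseteq R$.

**Step 2: $E$ and $C$ do not both meet $A$.** Suppose they do.

First let $k\in E$. By (T3), the set $(E\cap A)\cup\{k\}$ is connected, so $k$ has a neighbour in $E\cap A$. The set $X\cup C$ is connected, and this neighbour lies outside $N[X\cup C]$. Hence $k$ belongs to the tight set $\partial(X\cup C)$. After deleting this tight set, the component containing $X\cup C$ meets both $X$ and $A$ and avoids $k$. Deleting $L\cap W$ disconnects it, contrary to (T3). The case $k\in C$ is symmetric.

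Now let $k\notin E\cup C$. Call the components of $B-R$ other than $E$ and $C$ *side components*. Let $F_1,\dots,F_j$ be those not adjacent to $x$, and put
$$Y=(E\cap A)\cup(C\cap A)\cup F_1\cup\dots\cup F_j.$$
Since $x\notin N[Y]$, the graph $B-N(Y)$ has at least $j+3$ components. Also $N(Y)\cap U\subseteq R$, because $(E\cup C)\setminus A\subseteq W$.

By Lemma 3(a) with $\Omega=E$, the set $R\cap U$ consists of $t(C)$ and the vertices $t(F)$ for side components $F$. If such an $F$ is adjacent to $x$, then every neighbour of $t(F)$ outside $R\cup F$ is adjacent to $x$. This is Lemma 3(c), with $\Omega=C$ for neighbours in $E$ and with $\Omega=E$ for the others. Thus $t(F)\notin N(Y)$.

It follows that $|N(Y)\cap U|\le j+1$. Hence $\delta(N(Y))<0$, a contradiction.

**Step 3: conclusion.** By (T3), $C$ contains a path from $p$ to $q$ whose interior lies in $U$. This interior is nonempty and lies in $A\cup\{k\}$.

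Suppose $C\cap A=\emptyset$. Then $C\cap U=\{k\}$, the path is $p,k,q$, and $p\in W$. Since $p$ is bad, $k$ has two nonadjacent neighbours $a,b\notin N[p]$. They lie in $C$, because $R\subseteq N(p)$. Deleting $C\setminus\{p,a,b\}$ in addition to $R$ costs one vertex of $U$ and creates two more components. This gives $\delta=-1$, which is impossible.

So $E\cap A=\emptyset$ by Step 2. We may assume $p\ne k$, so that $p\in L\cap W$. Now
$$N(z)\cap A\subseteq R\subseteq N(p).$$
Moreover, the successor of $p$ on the path lies in $A\cup\{k\}$ and is not adjacent to $z$. This contradicts the choice of $z$. ∎

## 4. Proofs of the theorems

It remains to pass from blocks to the whole graph and to induct. These steps follow the ideas of [2, Theorem 3.3] and of [1, Propositions 5.13 and 6.1, Corollary 5.16]. We include full proofs.

A cut vertex $v$ of $G$ is *good for* a block $B\ni v$ if no cut set of $G-v$ contains $N_B(v)$.

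**Lemma 6.** *If an accessible graph has a cut vertex, then it has one that is good for both its blocks.*

*Proof.* The blocks containing a cut vertex outnumber the cut vertices. So it suffices to show that each such block $B$ has a good vertex.

Suppose instead that for every $v\in W_B$, some cut set $T_v$ of $G-v$ contains $N_B(v)$. We show that $T_v\cap B$ witnesses that $v$ is bad, contrary to Proposition 5.

A vertex of $T_v\cap U_B$ has all its neighbours in $B$, so it sees at least two components of $B-v-T_v$. Suppose $w\in T_v\cap W_B$ sees none. Let $O$ be the component of $G-w$ that is adjacent to $w$ and disjoint from $B$. Then $w$ sees two components of $O-T_v$. Consequently
$$S=(T_v\cap O)\cup\{w\}\cup(T_w\setminus O)$$
is a cut set of $G$: each vertex still sees the two components it saw for $T_v$ or $T_w$. By (3), $S\cap B$ is tight. But it contains $w$ and all of $N_B(w)$, contrary to (T1). ∎

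*Proof of Theorem B.* Let $v$ be a cut vertex of an unmixed graph $G$. For $v\notin T$ we have
$$\delta_{G-v}(T)=\delta_G(T\cup\{v\}),\qquad c(G_v-T)=c(G-T).\tag{4}$$
The neighbours of $v$ in $G_v$ form a clique, so $v$ lies in no cut set of $G_v$. Hence the cut sets of $G_v$ are exactly those of $G$ that avoid $v$.

*Strongly unmixed implies accessible.* Induct along the definition. If the components are complete, the only cut set is empty. Otherwise, let $v$ be the vertex in the definition, and let $S\neq\emptyset$ be a cut set. If $v\notin S$, use accessibility of $G_v$. If $S=\{v\}$, remove $v$. In the remaining case, $S-v$ is a nonempty cut set of $G-v$, and we use accessibility of $G-v$ together with (4).

*Accessible implies strongly unmixed.* Induct on the number of vertices plus the number of nonadjacent pairs. If $G$ has no cut vertex, accessibility leaves only the empty cut set. The components are then complete, since a minimal set separating two nonadjacent vertices is a cut set.

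Otherwise take $v$ from Lemma 6. It suffices to show that the three smaller graphs $G_v$, $G-v$ and $G_v-v$ are accessible.

- For $G_v$, this follows from (4) and the description of its cut sets.
- Since $v$ is good for both its blocks, $T$ is a cut set of $G-v$ exactly when $T\cup\{v\}$ is a cut set of $G$. So $G-v$ is unmixed by (4). It is accessible by Lemma 1(c), applied to $\{v\}\subseteq T\cup\{v\}$.
- The graphs $G_v-v$ and $G-v$ differ only in edges inside $N_G(v)$. A cut set of $G_v-v$ containing $N_G(v)$ would therefore be a cut set of $G-v$, contrary to goodness. If $v\notin T$ and $N_G(v)\not\subseteq T$, then $c(G_v-v-T)=c(G_v-T)$. So the cut sets of $G_v-v$ are those of $G_v$ that do not contain $N_G(v)$, with the same value of $\delta$. Hence $G_v-v$ is accessible. ∎

*Proof of Theorem A.* The accessible case is Proposition 2. Applying Theorem B to $G$ and to each $\overline B$ gives the strongly unmixed case. ∎

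**Remark.** In the notation of the proof of [6, Lemma 3.16], that proof asserts the following: if a cut set $T'$ of $H'-v$ contains $N_{H'}(v)$, then $T'\cup\{x\}$ is a cut set of $G_1-v$. This can fail. Let $G_1$ consist of a 4-cycle $t,s,a,b$, a triangle $t,v,x$, and leaves at $s$ and $x$. Let $G_2$ be another triangle at $v$. The hypotheses hold, $x$ is an admissible choice, and $H'$ is the 4-cycle with leaves at $s$ and $t$. The set $T'=\{t,a\}$ satisfies the premise. But $x$ sees only its leaf in $G_1-v-\{t,a,x\}$. The proof given here does not use that lemma.
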